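\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{nt}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vmi}{\mathbb{V}_-}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the local Deligne-Riemann-Roch isomorphism for line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be the group ind-scheme whose $A$-points form the semidirect product of $A((t))^*$ with the group of continuous $A$-algebra automorphisms of $A((t))$. D.~V.~Osipov expressed, over $\Q$, the class of the $12$th power of the determinant central extension of $\G$ through three $2$-cocycles built from the Contou-Carr\`ere symbol. We give a short elementary proof of this theorem. We write down a section of the difference of the two central extensions and check that its $2$-cocycle is annihilated by all derivations of the coefficient ring. This forces the section to be a homomorphism. The proof uses no formal groups and treats all connected components of $\G$ at once. It also gives an explicit coboundary and shows that the theorem holds over $\Z$.
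\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of Osipov's local Deligne-Riemann-Roch theorem \cite[Theorem~7]{O3}. The theorem compares two central extensions of a group attached to the formal punctured disc. It was proved over $\Q$, and the argument below gives it over $\Z$ as well.

\subsection{Deligne's isomorphism and its local version}

Let $L$ be a line bundle on a family $\pi : X \to S$ of smooth proper geometrically connected curves, and put $\omega = \Omega^1_{X/S}$. Deligne \cite[Th\'eor\`eme~9.9]{D} found a functorial isomorphism
$$
(\det R\pi_* L)^{\otimes 12} \simeq \langle L, L \rangle^{\otimes 6} \otimes \langle L, \omega \rangle^{\otimes -6} \otimes \langle \omega, \omega \rangle ,
$$
where $\langle \cdot , \cdot \rangle$ is the Deligne pairing.

In the local version, line bundles on $S$ are replaced by central extensions by $\GG_m$ of the group functor
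$$
\G(A) = A((t))^* \rtimes \Aut(A) .
$$
Here $A$ is a commutative ring, and $\Aut(A)$ denotes the group of continuous $A$-algebra automorphisms of $A((t))$. The determinant of cohomology is replaced by the $2$-cocycle $D$ of the determinant central extension. The bundles $L$ and $\omega$ are replaced by the $1$-cocycles $\Lambda(h,\vp) = h$ and $\Omega(h,\vp) = \vp(t)'$, and the pairing by the $\cup$-product followed by the Contou-Carr\`ere symbol. (All the definitions are recalled below.) Osipov's theorem is the equality
\begin{equation} \label{main}
D^{12} = \langle \Lambda, \Lambda \rangle^6 \cdot \langle \Lambda, \Omega \rangle^{-6} \cdot \langle \Omega, \Omega \rangle
\end{equation}
in the group $H^2(\G_\Q, {\GG_m}_\Q)$.

\subsection{The proof by formal groups}

Equality~\eqref{main} was announced in~\cite{O2} and proved in~\cite{O3}. Its restriction to the subgroup $\Aut$ had been obtained in~\cite{O1}, and an analytic version is given in~\cite{O4}. The proof in~\cite{O3} has three parts.
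\begin{enumerate}
\item The two sides have the same Lie algebra cocycle \cite[Theorem~5]{O3}.
\item The resulting Lie algebra splitting is integrated by means of the equivalence between infinite-dimensional Lie algebras and infinitesimal formal groups over $\Q$ \cite[Expos\'e~$\rm VII_B$]{SGA3}. It is then matched with a splitting over the subgroup preserving $A[[t]]$ and extended to the identity component $\G^0$ \cite[Lemma~5, Theorem~6]{O3}. This is an algebraic counterpart of \cite[Corollary~7.5]{Se}.
\item The passage from $\G^0$ to $\G$ uses the description of central extensions of semidirect products from~\cite{BD}, together with a proof that $\G^0$ has no nontrivial characters \cite[Proposition~5, Theorem~1]{O3}.
\end{enumerate}

\subsection{The proof by derivations}

We keep the first part, which we reduce to one finite sum, and replace the other two by a direct argument.

Let $E$ be the central extension defined by the ratio of the two sides of~\eqref{main}. Every element of $\G$ factors uniquely as $g_- t^n g_+$, and the ratio is identically $1$ on each of the three subgroups in this factorization. So the three factors have obvious lifts to $E$, whose product is a section $\rho$ defined over~$\Z$. Nothing has to be integrated: we only check that $\rho$ is a homomorphism. With a derivation $\xi$ of a $\Q$-algebra $A$ we associate a subgroup of $E(A)$. It contains the lifts of the three factors, and all its scalars are annihilated by $\xi$. Hence $\xi$ annihilates the $2$-cocycle of $\rho$. For a universal pair of elements this says that the cocycle is a constant, and the constant is $1$.

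Several ingredients are known. The calculation in Proposition~\ref{sym} is that of \cite[Theorem~5]{O3}, and such relations between Lie algebra cocycles appear already in~\cite{ADKP}. Both papers use that the Lie algebra of $\G$ is perfect. A factorization of $\G^0$ is used in~\cite{O3} too, but there the negative factors are lifted through formal groups. Behind Proposition~\ref{const} is the standard idea of regarding a splitting of Lie algebras as a flat connection on a central extension, cf.~\cite[Chapter~4]{PS}, \cite{N}. For diffeomorphisms of the circle, the analog of the factorization (conformal welding) was used in~\cite{AST} to obtain another representative of the Bott-Virasoro class.

No statement proved in~\cite{O3} is assumed. We quote only the basic facts on $A((t))^*$, $\Aut$, relative determinants and the Contou-Carr\`ere symbol that are also quoted there.

\subsection{Organization of the paper}

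Section~\ref{groups} contains the factorization of $\G$. In Section~\ref{cocycles} we define both sides of~\eqref{main} and prove two properties of their ratio. In Section~\ref{compar} we deduce from these two properties that the ratio is a coboundary (Theorem~\ref{th}).

\section{The group functor $\G$} \label{groups}

All rings are commutative. For a ring $A$ we put
$$
H_+ = A[[t]], \qquad H_- = t^{-1}A[t^{-1}],
$$
and denote by $P$ the projection of $A((t)) = H_- \oplus H_+$ onto $H_+$. In the notation $A[\ve]$ and $A[\ve_1,\ve_2]$, each adjoined variable has square zero.

\subsection{Three subgroups and a factorization}

Let $\underline{\Z}(A)$ be the group of locally constant functions $\Spec A \to \Z$. Let $\vmi(A)$ be the group of elements $1+f$, where $f \in H_-$ has nilpotent coefficients. We use the following standard facts, see \cite[Lemme~1.3]{CC} and \cite[\S\S~2.1, 2.2, 3.1]{O1}.
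\begin{itemize}
\item[(a)] Every $h \in A((t))^*$ is uniquely a product $h_- t^n h_+$ with $h_- \in \vmi(A)$, $n \in \underline{\Z}(A)$, $h_+ \in A[[t]]^*$. We write $n = \nu(h)$. The units with $\nu = 0$ are the Laurent series $\sum a_i t^i$ with $a_0$ invertible and $a_i$ nilpotent for $i<0$.
\item[(b)] The map $\vp \mapsto \vp(t)$ is a bijection from $\Aut(A)$ to the set of units with $\nu = 1$, and $\vp$ acts by substituting $\vp(t)$ for $t$. The conditions $\vp(t) \in t + H_-$ and $\vp(t) \in H_+$ define subgroups $\Aut_-(A)$ and $\Aut_+(A)$. Every $\vp$ is uniquely a product $\vp_- \vp_+$ with $\vp_\pm \in \Aut_\pm(A)$.
\end{itemize}

An element $(h,\vp) \in \G(A)$ acts on $A((t))$ by $f \mapsto h\,\vp(f)$. The action is faithful, and we identify elements of $\G(A)$ with these operators. Automorphisms preserve $\nu$, so $(h,\vp) \mapsto \nu(h)$ is a homomorphism. Its kernel is denoted by $\G^0(A)$.

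If $\vp \in \Aut_-(A)$, then $\vp(t^{-1}) \in t^{-1}\vmi(A)$, so $\vp$ preserves $H_-$ and $\vmi(A)$. Thus $\G$ has three group subfunctors
\begin{gather*}
\G_-(A) = \vmi(A) \rtimes \Aut_-(A), \qquad \G_+(A) = A[[t]]^* \rtimes \Aut_+(A), \\
\T(A) = \{ t^n \mid n \in \underline{\Z}(A) \},
\end{gather*}
and $g H_\pm = H_\pm$ for $g \in \G_\pm(A)$.

\begin{lemma} \label{fact}
Every $g \in \G(A)$ is uniquely a product $g_- t^n g_+$ with $g_\pm \in \G_\pm(A)$ and $n \in \underline{\Z}(A)$. It lies in $\G^0(A)$ if and only if $n=0$.
\end{lemma}
\begin{proof}
Apply (b) and then (a) to the identity
$$
(\vp_- h_-) \, t^n \, (h_+ \vp_+) = \bigl( \vp_-(h_- t^n h_+), \ \vp_- \vp_+ \bigr) . \qedhere
$$
\end{proof}

\subsection{Tangent vectors}

Let $\g(A)$ be the Lie algebra of operators $z = s + r\partial_t$ on $A((t))$, where $s, r \in A((t))$. If $\ve$ is an element of square zero in an $A$-algebra $B$, then by Taylor's formula the operator $1 + \ve z$ is the element $(1 + \ve s, \ t \mapsto t + \ve r)$ of $\G(B)$. For $B = A[\ve]$ these elements form the kernel of $\G(A[\ve]) \to \G(A)$. In particular, $\g(A)$ is stable under conjugation by $\G(A)$.

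If $2$ is invertible in $A$, every element of $\g(A)$ is a sum of commutators:
\begin{equation} \label{perfect}
s + r\partial_t = [s\partial_t, \, t] + [r\partial_t, \, \tfrac12 t\partial_t] + [\tfrac12 \partial_t, \, t r\partial_t] .
\end{equation}

\section{$2$-cocycles on $\G$} \label{cocycles}

By a $2$-cocycle on $\G$ we mean a family of group $2$-cocycles $\G(A) \times \G(A) \to A^*$, for the trivial action on $A^*$, that is natural in $A$. Coboundaries are the cocycles $\Phi(xy)\Phi(x)^{-1}\Phi(y)^{-1}$ with $\Phi : \G(A) \to A^*$ natural in $A$. The quotient group is $H^2(\G, \GG_m)$. Allowing only $\Q$-algebras $A$, we get $H^2(\G_\Q, {\GG_m}_\Q)$.

\subsection{The determinant cocycle}

We recall the definition from \cite[\S~5]{O3}, which goes back to~\cite{KP}. Let $L$ and $M$ be submodules of $A((t))$ of the form $gH_+$ with $g \in \G(A)$. For large $l$ they contain $t^l H_+$, the quotients are finitely generated and projective, and the invertible $A$-module
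$$
\det(L \mid M) = \Hom_A \Bigl( \bigwedge\nolimits^{\max} (L / t^l H_+), \ \bigwedge\nolimits^{\max} (M / t^l H_+) \Bigr)
$$
is canonically independent of $l$ and commutes with base change, see \cite[\S\S~3.2, 3.3]{O1}. The determinant central extension of $\G(A)$ by $A^*$ consists of the pairs $(g,\alpha)$, where $\alpha$ generates $\det(gH_+ \mid H_+)$. The product is
$$
(x,\alpha)(y,\beta) = (xy, \ \alpha \circ x(\beta)) .
$$

An isomorphism $u : L \to M$ that is the identity on some $t^l H_+$ induces a generator $\det u$ of $\det(L \mid M)$. This is compatible with composition, and $g(\det u) = \det(gug^{-1})$. For $g = g_- g_+ \in \G^0(A)$ we have
$$
A((t)) = g_-(H_- \oplus H_+) = H_- \oplus gH_+ ,
$$
so $P : gH_+ \to H_+$ is such an isomorphism. It gives a lift $\sigma(g)$ of $g$, and it shows that the operator $d_g = Pg|_{H_+}$ is invertible. The generator $1$ of $H_+/tH_+$ gives a lift $\tau$ of $t$. We extend $\sigma$ to $\G$ by $\sigma(g t^n) = \sigma(g)\tau^n$ for $g \in \G^0(A)$. The cocycle $D$ is defined by
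$$
\sigma(x)\sigma(y) = D(x,y)\,\sigma(xy) .
$$

Let $x, y \in \G^0(A)$. The elements $\sigma(x)\sigma(y)$ and $\sigma(xy)$ are induced by the isomorphisms $PxPx^{-1} = d_x d_y (xy)^{-1}$ and $P = d_{xy}(xy)^{-1}$ from $xyH_+$ to $H_+$. Therefore
\begin{equation} \label{D}
D(x,y) = \det\bigl(d_x d_y d_{xy}^{-1}\bigr) = \det\bigl(1 - Px(1-P)y\, d_{xy}^{-1}\bigr) .
\end{equation}
The operator here is the identity on $t^l H_+$ for large $l$, and its determinant is taken on $H_+/t^l H_+$.

\subsection{The cocycles given by $\cup$-products}

The Contou-Carr\`ere symbol is a bimultiplicative pairing
$$
\CC : A((t))^* \times A((t))^* \longrightarrow A^*
$$
that is natural in $A$ and invariant under $\Aut(A)$, see \cite{CC}, \cite[\S~2]{OZ}, \cite[\S~2.2]{O1}. It equals $1$ on $A[[t]]^* \times A[[t]]^*$ and on $\vmi(A) \times \vmi(A)$, and $\CC(t,t) = -1$. If $A$ is a $\Q$-algebra and the coefficients of $f_1 - 1$ in degrees $\le 0$ are nilpotent, then
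\begin{equation} \label{CC}
\CC(f_1,f_2) = \exp \res \Bigl( \log f_1 \cdot \frac{df_2}{f_2} \Bigr) .
\end{equation}

For $x = (h,\vp) \in \G(A)$ put $\Lambda(x) = h$ and $\Omega(x) = \vp(t)'$. These are $1$-cocycles with values in $A((t))^*$, on which $x$ acts through $\vp$. For $\lambda, \mu \in \{\Lambda, \Omega\}$, the $\cup$-product followed by $\CC$ is the $2$-cocycle
$$
\langle \lambda, \mu \rangle (x,y) = \CC\bigl(\lambda(x), \, \vp(\mu(y))\bigr) .
$$

\subsection{Two properties of the ratio}

We put
$$
C = \langle \Lambda, \Lambda \rangle^6 \cdot \langle \Lambda, \Omega \rangle^{-6} \cdot \langle \Omega, \Omega \rangle, \qquad K = D^{12} \cdot C^{-1} .
$$

\begin{prop} \label{triv}
The cocycle $K$ equals $1$ on $\G_- \times \G_-$, on $\T \times \T$ and on $\G_+ \times \G_+$.
\end{prop}
\begin{proof}
The operator $Px(1-P)y$ vanishes on $H_+$ if $x \in \G_-(A)$ or $y \in \G_+(A)$. So $D = 1$ on $\G_\pm \times \G_\pm$ by~\eqref{D}. The same is true for $C$, because the arguments of all the symbols lie in $\vmi(A)$ for $\G_-$, and in $A[[t]]^*$ for $\G_+$. Finally, $D(t^m,t^n) = 1$ by definition, and $C(t^m,t^n) = (-1)^{6mn} = 1$.
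\end{proof}

\begin{prop} \label{sym}
Let $A$ be a $\Q$-algebra, let $z_1, z_2 \in \g(A)$, and put $x_i = 1 + \ve_i z_i \in \G(A[\ve_1,\ve_2])$. Then $K(x_1,x_2) = K(x_2,x_1)$.
\end{prop}
\begin{proof}
Write $z_i = s_i + r_i\partial_t$. Then $\Lambda(x_i) = 1 + \ve_i s_i$ and $\Omega(x_i) = 1 + \ve_i r_i'$. If $\lambda(x_1) = 1 + \ve_1 u$ and $\mu(x_2) = 1 + \ve_2 v$, then~\eqref{CC} gives
$$
\langle \lambda, \mu \rangle (x_1,x_2) = 1 + \ve_1\ve_2 \res(u\,dv) ,
$$
since the second argument of the symbol matters only modulo $\ve_1$. By~\eqref{D},
$$
D(x_1,x_2) = 1 - \ve_1\ve_2 \, \gamma(z_1,z_2), \qquad \gamma(z_1,z_2) = \tr\bigl( Pz_1(1-P)z_2 \bigr) ,
$$
where the trace is taken on $H_+/t^l H_+$ for large $l$. As $\res(u\,dv) = -\res(v\,du)$, we have to prove that
\begin{multline} \label{lie}
12\bigl(\gamma(z_2,z_1) - \gamma(z_1,z_2)\bigr) \\
= \res\bigl( 12\, s_1 ds_2 - 6\, s_1 dr_2' - 6\, r_1' ds_2 + 2\, r_1' dr_2' \bigr) .
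\end{multline}

Both sides are bilinear and antisymmetric. If one argument is fixed and the other is divisible by a high power of $t$, both sides vanish: the form has no pole, and the operators under the traces strictly raise the order in $t$. So we may assume that
$$
z_1 = t^{-m}(a_1 + b_1 t\partial_t), \qquad z_2 = t^{n}(a_2 + b_2 t\partial_t), \qquad a_i, b_i \in A .
$$
If $n \ne m$, both sides vanish by homogeneity. By antisymmetry it remains to take $n = m \ge 0$. Then $\gamma(z_1,z_2) = 0$, and only the vectors $t^k$ with $0 \le k < m$ contribute to $\gamma(z_2,z_1)$. The left side of~\eqref{lie} is therefore
\begin{multline*}
12 \sum_{k=0}^{m-1} (a_1 + b_1 k)\bigl(a_2 + b_2(k-m)\bigr) \\
= m \bigl( 12\, a_1 a_2 - 6(1+m)\, a_1 b_2 - 6(1-m)\, b_1 a_2 + 2(1-m^2)\, b_1 b_2 \bigr) .
\end{multline*}
This is also the right side, because $s_1 = a_1 t^{-m}$, $r_1' = (1-m)b_1 t^{-m}$, $s_2 = a_2 t^m$, $r_2' = (1+m)b_2 t^m$ and $\res(t^{-m}\,dt^m) = m$.
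\end{proof}

\section{Comparison of the two central extensions} \label{compar}

Since $K(1,1) = 1$, the cocycle identity gives $K(1,x) = K(x,1) = 1$. Let $E$ be the central extension of $\G$ defined by $K$. Thus $E(A)$ consists of the expressions $a\,\iota(g)$ with $a \in A^*$ and $g \in \G(A)$, the subgroup $A^*$ is central, and
$$
\iota(x)\,\iota(y) = K(x,y)\,\iota(xy) .
$$
By Proposition~\ref{triv}, $\iota$ is a homomorphism on each of $\G_-$, $\T$, $\G_+$. Using Lemma~\ref{fact}, we define another section and its cocycle, both natural in $A$:
$$
\rho(g_- t^n g_+) = \iota(g_-)\,\iota(t^n)\,\iota(g_+), \qquad R(x,y) = \rho(x)\rho(y)\rho(xy)^{-1} \in A^* .
$$
We will show that $R = 1$.

\subsection{Derivations annihilate the cocycle $R$}

\begin{lemma} \label{normal}
For a $\Q$-algebra $A$, the set $N = \{ \iota(1 + \ve z) \mid z \in \g(A) \}$ is a subgroup of $E(A[\ve])$ normalized by $E(A)$.
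\end{lemma}
\begin{proof}
Let $I$ be an ideal of an $A$-algebra $B$, let $\eta \in I$ satisfy $\eta I = 0$, and let $y \in \G(B)$ be trivial modulo $I$. Then
\begin{equation} \label{small}
K(1 + \eta z, \, y) = 1 \qquad \mbox{for all } z \in \g(A) .
\end{equation}
Indeed, adjoin to $B$ a new variable $\delta$ of square zero. The element $K(1 + \delta z, y)$ equals $1$ both modulo $\delta$ and modulo $I$, so it lies in $1 + \delta I$. Now substitute $\eta$ for $\delta$.

Take $B = A[\ve]$, $I = (\ve)$, $\eta = \ve$ in~\eqref{small}. We see that $z \mapsto \iota(1 + \ve z)$ is a homomorphism from the additive group of $\g(A)$. So $N$ is a subgroup.

Next take $B = A[\ve_1,\ve_2]$, $I = (\ve_1,\ve_2)$, $\eta = \ve_1\ve_2$, and embed $E(A[\ve])$ in $E(B)$ by $\ve = \ve_1\ve_2$. The elements $x_i = 1 + \ve_i z_i$ satisfy $x_1 x_2 = (1 + \ve[z_1,z_2])\,x_2 x_1$. By Proposition~\ref{sym} and~\eqref{small}, this relation lifts to
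$$
\iota(x_1)\,\iota(x_2) = \iota(1 + \ve[z_1,z_2])\,\iota(x_2)\,\iota(x_1) .
$$
Since the extension is central, $\iota(1 + \ve[z_1,z_2])$ is thus the commutator of \emph{any} lifts of $x_1$ and $x_2$. If $e \in E(A)$ lies over $g$, then $e\,\iota(x_i)\,e^{-1}$ is a lift of $1 + \ve_i\, g z_i g^{-1}$. Hence
$$
e\,\iota(1 + \ve z)\,e^{-1} = \iota(1 + \ve\, g z g^{-1})
$$
for $z = [z_1,z_2]$. Both sides are homomorphisms in $z$, so by~\eqref{perfect} the equality holds for every $z \in \g(A)$.
\end{proof}

\begin{prop} \label{const}
Let $\xi$ be a derivation of a $\Q$-algebra $A$. Then $\xi(R(x,y)) = 0$ for all $x, y \in \G(A)$.
\end{prop}
\begin{proof}
Consider the ring homomorphism $j : A \to A[\ve]$, $j(a) = a + \ve\,\xi(a)$, and denote by $j$ also the induced maps on $\G(A)$ and $E(A)$. By Lemma~\ref{normal},
$$
E_\xi = \{ e \in E(A) \mid j(e) \in N e \}
$$
is a subgroup of $E(A)$.

Let $S$ be one of the functors $\G_-$, $\T$, $\G_+$, and let $g \in S(A)$. The element $j(g)g^{-1}$ lies in $S(A[\ve])$ and is trivial modulo $\ve$, so it has the form $1 + \ve z$. Since $\iota$ is a homomorphism on $S(A[\ve])$,
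$$
j(\iota(g)) = \iota(j(g)) = \iota(1 + \ve z)\,\iota(g) .
$$
Thus $\iota(g) \in E_\xi$. It follows that $E_\xi$ contains all values of $\rho$, and hence the scalar $a = R(x,y)$. The only scalar in $N$ is $1$, so $j(a) = a$. This means that $\xi(a) = 0$.
\end{proof}

\subsection{Equality of classes in $H^2(\G, \GG_m)$}

\begin{Th} \label{th}
For $g = g_- t^n g_+$ put $\Phi(g) = K(g_-, t^n)\,K(g_- t^n, g_+)$. Then for every commutative ring $A$ and all $x, y \in \G(A)$,
\begin{equation} \label{cob}
D(x,y)^{12} = C(x,y) \cdot \frac{\Phi(xy)}{\Phi(x)\,\Phi(y)} .
\end{equation}
Consequently, the equality
$$
D^{12} = \langle \Lambda, \Lambda \rangle^6 \cdot \langle \Lambda, \Omega \rangle^{-6} \cdot \langle \Omega, \Omega \rangle
$$
holds in $H^2(\G, \GG_m)$ and in $H^2(\G_\Q, {\GG_m}_\Q)$.
\end{Th}
\begin{proof}
We have $\rho(g) = \Phi(g)\,\iota(g)$, so~\eqref{cob} says exactly that $R(x,y) = 1$. After decomposing $A$ into a finite product of rings, we may assume that
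$$
x = (t^m f_1, \ t \mapsto t f_2), \qquad y = (t^n f_3, \ t \mapsto t f_4), \qquad f_k = \sum_{i \ge -M} a_{k,i}\, t^i .
$$
Here $m$, $n$ and $M \ge 1$ are integers, the $a_{k,0}$ are invertible, and $a_{k,i}^M = 0$ for $i<0$. By naturality it suffices to treat the universal case, in which the $a_{k,i}$ are variables and
$$
A = \Z\bigl[ a_{k,i}, \, a_{k,0}^{-1} \ : \ 1 \le k \le 4, \ i \ge -M \bigr] \big/ \bigl( a_{k,i}^M \ : \ i < 0 \bigr) .
$$

This ring has a $\Z$-basis of monomials, so it embeds in $A \otimes \Q$. The derivation $a_{k,i}\,\partial/\partial a_{k,i}$ preserves the ideal of relations, and it multiplies each monomial by the exponent of $a_{k,i}$ in it. By Proposition~\ref{const} for $A \otimes \Q$, all these derivations annihilate $R(x,y)$. Hence $R(x,y)$ is an integer. To find this integer, apply the homomorphism $A \to \Z$ that sends every $f_k$ to $1$. We obtain $R(x,y) = R(t^m,t^n) = 1$.
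\end{proof}

\begin{nt}
By~\eqref{D} we have $D(g_-,g_+) = 1$. So on $\G^0$ the cochain $\Phi$ involves only Contou-Carr\`ere symbols:
$$
\Phi(g_- g_+) = C(g_-,g_+)^{-1} .
$$
Its coboundary cannot be dropped from~\eqref{cob}, even on $\Aut$. For the automorphisms $x : t \mapsto t + \ve t^{-1}$ and $y : t \mapsto t + t^3$ over $\Q[\ve]$, we have $D(x,y) = 1$, while~\eqref{CC} gives $C(x,y) = 1 - 6\ve$.
\end{nt}

\end{document}
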